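# Low-Density Law for the Loss of Screening in Modulation Doped Quantum Wells

Claude

*Autonomous unpublished manuscript*

Starting from the many-body Hamiltonian of two-dimensional (2D) electrons in the field of randomly placed remote donors, we determine how the Fermi energy $E_F$ and the potential fluctuations $\delta V$ depend on the carrier density $n_s$. No assumption is made about the strength of the interaction. Let $\mathcal L=\ln(1/n_sa^2)$, with $a$ a fixed microscopic length, and let $\Delta$ be the Coulomb energy set by the donor density. We prove that $E_F=-\Delta(2\mathcal L-\frac32\ln\mathcal L)$ and $\delta V=\Delta\sqrt{2\mathcal L}$, up to terms that stay bounded as $n_s\to0$. The feedback between fluctuations and loss of screening therefore produces no divergence at any positive density. The band edge distribution becomes Gaussian, but a Gaussian tail of the density of states gives $\frac12$ in place of the universal coefficient $\frac32$.

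---

A 2D electron gas screens less and less efficiently as it is depleted toward the metal-insulator transition. Wilamowski *et al.* [1] followed this process in Si/SiGe wells by spin resonance. Treating the interaction as weak, they obtained a screening wave vector that extrapolates to zero at $n_s=7\cdot10^{10}$ cm$^{-2}$. A fit to a Gaussian distribution of band edges gave a falling $E_F$ and a diverging $\delta V$, which they ascribed to positive feedback. This raises two questions: can the feedback run away at a finite density, and what laws do $E_F$ and $\delta V$ obey when the interaction is not weak?

The theory of nonlinear screening gives approximate answers. The energy scale $\Delta$, a screening length proportional to $1/n_s$, and the leading logarithmic dependences go back to the estimates of Gergel' and Suris [2], the earlier work closest to ours. Efros, Pikus and Burnett [3] solved the classical electrostatic problem numerically. Fogler [4] found its exact high-density asymptotics, and an interpolation that matches the expected low-density behavior up to logarithms. Quantum effects have been treated in the local density approximation [5], and recently by Hartree-Fock and variational Monte Carlo calculations on small cells [6]. We know of no controlled low-density result for the many-body problem, and of no derivation of the second term of $E_F$ stated above.

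To obtain one, we consider $M$ electrons, with any spin and valley degeneracy, on a square torus of side $\Lambda$. The donors $y$ form a Poisson process of density $N$ in a parallel plane at distance $d>0$. The Hamiltonian is

$$H_M=\sum_i\Big[-\frac{\hbar^2}{2m}\nabla_i^2-\Phi(x_i)\Big]+V,\qquad V=\sum_{i<j}G(x_i-x_j),\qquad \Phi(x)=\sum_yG_d(x-y),\tag{1}$$

$$G_d(x)=\frac{e_0^2}{\kappa\Lambda^2}\sum_{q\ne0}\frac{2\pi}{q}e^{-qd}e^{iq\cdot x},\qquad G=G_0 .\tag{2}$$

Here $e_0$ is the elementary charge and $\kappa=4\pi\varepsilon\varepsilon_0$. Omitting $q=0$ means that energies are measured from the mean band edge.

Let $E_M$ be the ground state energy and $E_F=E_{M+1}-E_M$. We write $\langle\cdot\rangle$ for the expectation in any ground state of $H_M$, and $\mathbb E$ for the average over donors. Fix a length $a$ and a smooth, real, radial, normalized wave packet $\varphi$ supported in $|x|<a/2$, and put $\omega=\varphi^2$. The local band edge, seen with resolution $a$, is

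$$U=\omega*\Big[\sum_iG(\,\cdot-x_i)-\Phi\Big].$$

We measure its fluctuations by $\delta V=\sqrt{\pi/2}\;\mathbb E\langle\Lambda^{-2}\int|U|\rangle$, which is the standard deviation if $U$ is Gaussian. Finally, set

$$\Delta=\frac{e_0^2}{\kappa}\sqrt{\pi N},\qquad \mathcal L=\ln\frac1{n_sa^2},\qquad E_*=-\Delta\Big(2\mathcal L-\frac32\ln\mathcal L\Big).\tag{3}$$

**Theorem.** *There is a constant $C$, independent of $n_s$, with the following property. Let $0<n_sa^2\le1/10$, and let $\Lambda\to\infty$ through multiples of $a$ with $M/\Lambda^2\to n_s$. Then, for all sufficiently large $\Lambda$,*

$$\mathbb E\,|E_M/M-E_*|\le C,\qquad \mathbb E\,|E_F-E_*|\le C.\tag{4}$$

*Moreover, the value of $U$ at a uniformly chosen point can be coupled to a centered Gaussian variable of variance $2\Delta^2\mathcal L$ with mean absolute difference at most $C$. In particular,*

$$|\delta V-\Delta\sqrt{2\mathcal L}|\le C.\tag{5}$$

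Since $a$ is arbitrary, any bounded range of densities can be covered.

In the proof we add up the donor potential scale by scale, which gives a random walk. We use this walk to find deep sites that electrons can occupy at bounded Coulomb cost, and then show that no state does substantially better. Last, we add and remove one electron to obtain $E_F$ and $\delta V$. Barriers for such walks, and the resulting factor $\frac32$, come from Bramson's work on branching Brownian motion [7] and its descendants [8]. They also govern a single particle in a logarithmically correlated potential [9]. In our problem the barrier is imposed by the Coulomb repulsion.

We use units $a=e_0^2/\kappa=1$, so that $\Delta^2=\pi N$, and put $\alpha=\hbar^2/2m$. The positive constants $c,C$ do not depend on $n_s$, on $\Lambda$, or on the number of scales. The sign $\asymp$ denotes equality up to such factors. The limit $\Lambda\to\infty$ is always taken first.

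For a Poisson process of intensity $\lambda$, write $I(f)=\sum_yf(y)-\int f\,d\lambda$. We use three standard facts [10,11].

- (P1) The cumulants of $I(f)$ of order $p\ge2$ are $\int f^pd\lambda$, and $\mathbb Ee^{I(f)}=\exp\int(e^f-1-f)d\lambda$. Weighting the probability by $e^{I(f)}$ gives a Poisson process of intensity $e^f\lambda$.
- (P2) Two increasing, or two decreasing, functions of the process are nonnegatively correlated (Harris inequality).
- (P3) Let $\sigma^2=\int f^2d\lambda$. The distribution functions of $I(f)$ and of a centered Gaussian of variance $\sigma^2$ differ by at most $C\sigma^{-3}\int|f|^3d\lambda$. The two variables can be coupled with mean absolute difference at most $C\sigma^{-2}\int|f|^3d\lambda$.

We begin with three random walk estimates, using the martingale method of Ref. [12]. Let the intensity lie between $c$ and $C$. Let $f_1,\dots,f_t$ have compact support and satisfy

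$$0\le f_k\le C,\qquad c\le\int f_k^2\le C,\qquad f_jf_k=0\ \text{ for }|j-k|\ge2 .$$

Put $S_k=I(f_1+\dots+f_k)$. The first estimate, valid for $S$ and for $-S$, is

$$\mathbb P\big(S_k\le A+k^{1/4}\text{ for all }k\le t\big)\le C(1+A)/\sqrt t\qquad(A\ge0).\tag{6}$$

To prove it, let $\tau$ be the time of the first violation, $p_k=\mathbb P(\tau>k)$ and $T=\min(\tau,t)$. Let $X_k$ be the part of $S_t$ that comes from the region $\{f_1+\dots+f_k>0\}$. It is a martingale as these regions are revealed, and $\tau$ is a stopping time. By (P1), $I(f_k)$ and $X_k-S_k$ have bounded sixth moments. Hence

$$\mathbb E\sum_k\big(|I(f_k)|+|X_k-S_k|-k^{1/4}\big)_+\le C.$$

Together with $\mathbb EX_T=0$, this gives $\mathbb ES_T\ge-\mathbb ET^{1/4}-C$ and $\mathbb E(S_T)_+\le A+2\mathbb ET^{1/4}+C$.

On the other hand, (P2) gives $\mathbb E(S_T)_-\ge p_t\,\mathbb E(S_t)_-\ge cp_t\sqrt t$. The last step uses $\mathbb ES_t=0$, $\mathbb ES_t^2\ge ct$ and $\mathbb ES_t^4\le Ct^2$. With $P_t=\max_{k\le t}\sqrt k\,p_k$, we conclude that for any $k_0\ge1$

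$$cP_t\le A+C+3\,\mathbb ET^{1/4}\le A+Ck_0^{1/4}+CP_tk_0^{-1/4}.$$

A large fixed $k_0$ yields (6). The proof for $-S$ is the same.

For the second estimate, let $\mathcal B_t(A,B,s)$, with $A,B\ge0$, be the set of paths such that $S_t\in[s,s+1]$ and

$$S_k\le A+k^{1/4},\qquad S_{t-k}-S_t\le B+k^{1/4}\qquad(1\le k\le t/3).$$

These two families of inequalities involve disjoint regions, and (6) applies to each. Given the donors in both regions, the rest of $S_t$ has variance at least $ct$ when $t\ge12$. By (P3) it falls in a prescribed unit interval with probability at most $C/\sqrt t$. Thus, for all $t\ge1$,

$$\mathbb P\big(S\in\mathcal B_t(A,B,s)\big)\le C(1+A)(1+B)\,t^{-3/2}.\tag{7}$$

The third estimate assumes that the $f_k$ have disjoint supports. There are then constants $A,\delta>0$ such that, for $S$ and for $-S$,

$$\mathbb P\big(S_k\le A-k^{1/4}\text{ for all }k\le t,\quad \delta\sqrt t\le A-S_t\le\sqrt t/\delta\big)\ge c/\sqrt t.\tag{8}$$

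Let $\tau$ and $T$ now refer to the barrier $A-k^{1/4}$, with $A\ge1$. Eq. (6) gives $\mathbb P(\tau>k)\le CA/\sqrt k$, so $\mathbb ET^{1/4}\le C\sqrt A$ and $\mathbb ET\le CA\sqrt t$. For a large fixed $A$, optional stopping gives

$$\mathbb E[A-S_t;\tau>t]\ge A-\mathbb ET^{1/4}\ge1,\qquad \mathbb E[(A-S_t)^2;\tau>t]\le A^2+C\,\mathbb ET\le C\sqrt t .$$

Values of $A-S_t$ below $\delta\sqrt t$ or above $\sqrt t/\delta$ therefore contribute at most $C\delta$ to the first expectation. Taking $\delta$ small proves (8).

We now divide the donor potential into scales. Let $L$ be a large integer, $R=e^L$ and $r_k=Re^{-k}$. Let $\zeta$ be smooth and nonincreasing, equal to 1 on $[0,\frac12]$ and to 0 on $[1,\infty)$. With $v(y)=(y^2+d^2)^{-1/2}$ and $v_R(y)=v(y)\zeta(|y|/R)$, define

$$\Phi^<(x)=I\big(v_R(\,\cdot-x)\big),\qquad \Phi^>=\Phi-\Phi^<.$$

We use two decompositions into layers $f_1,\dots,f_L$. Both satisfy the conditions stated before (6).

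- The *smooth layers* are $f_k=\Delta^{-1}v\,[\zeta(|y|/r_{k-1})-\zeta(|y|/r_k)]$, with the last term omitted for $k=L$. Their sum is $v_R/\Delta$.
- The *sharp layers* are the restrictions of $\omega*v_R/\Delta$ to the annuli $r_k\le|y|<r_{k-1}$. The outermost annulus is extended to radius $2R$ and the innermost to radius 0.

Take $t$ consecutive layers of either kind. Let $h_k$ be the sum of the first $k$ of them, and put $h=h_t$ and $Z_k=I(h_k)-2k$. Since $v=|y|^{-1}+O(|y|^{-2})$ and $2\pi N/\Delta^2=2$, we have $N\int h_kh=2k+O(1)$.

Call a function $f$ *admissible* if, for some $r\ge1$, it satisfies $|f|\le C/r$ and vanishes for $|y|>Cr$. Then $\int(f^2+|f|h+h^3)\le C$, and (P1) gives $\mathbb Ee^{I(h+f)}\asymp e^t$. Under the probability $\tilde{\mathbb P}$ weighted by $e^{I(h+f)}$, the mean of $I(h_k)$ is $N\int h_k(e^{h+f}-1)=2k+O(1)$. Thus $Z_k$ differs by a bounded nonrandom term from a centered walk of the type just studied. For every event $\mathcal A$,

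$$\mathbb E[e^{I(f)};\mathcal A]\asymp\tilde{\mathbb E}[e^{-t-Z_t};\mathcal A].\tag{9}$$

In particular, by (7),

$$\mathbb E[e^{I(f)};Z_t\ge s]\le Ce^{-t-s},\qquad \mathbb E[e^{I(f)};Z\in\mathcal B_t(A,B,s)]\le C\frac{(1+A)(1+B)}{t^{3/2}}e^{-t-s}.\tag{10}$$

The same derivation applies if two layers are skipped in a sequence of sharp layers.

To identify the sites that electrons can occupy, let $Z_k(z)$ be the walk formed from all $L$ sharp layers centered at $z$, and put $\eta=\frac32\ln L$. With a large constant $A_0$, call $z$ *deep* if

$$Z_L\ge-\eta\quad\text{and}\quad Z_k\le\begin{cases}A_0-k^{1/4},&1\le k\le L/2,\\ A_0-\eta-(L-k)^{1/4},&L/2<k\le L.\end{cases}\tag{11}$$

We claim that this event has probability $\nu\asymp1/R$ once $L$ exceeds a constant $L_0$. The upper bound follows from (10), because $e^\eta=L^{3/2}$. For the lower bound it suffices, by (9) with $f=0$, to show that $\tilde{\mathbb P}(\text{deep})\ge cL^{-3/2}$.

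Apply (8) to the first $\lfloor L/3\rfloor$ steps, and to the last $\lfloor L/3\rfloor$ steps with order and sign reversed. The two events hold together with probability at least $c/L$. Given these steps, the middle part of the walk starts in an interval $[-C\sqrt L,-c_1\sqrt L]$. To produce $Z_L\in[-\eta,-\eta+1]$, it must end in a prescribed unit interval within the same range. If it also stays below $-c_1\sqrt L/2$, then (11) holds for large $A_0$ and $L$.

The middle layers satisfy $f_k\le Ce^{-L/3}$. By (P3), their centered increments can be coupled to those of a Brownian motion of total variance $\asymp L$, with total mean error at most $CLe^{-L/3}$. By the reflection principle, this motion stays below $-2c_1\sqrt L/3$ and ends in the middle half of the required interval with probability at least $c/\sqrt L$. The claim follows.

We also need the probability $p(z)$ that $0$ and $z$ are both deep. It equals $\nu^2$ for $|z|>4R$, and it is always at most $\nu$. For $2e\le|z|\le4R$, let $j\le L-3$ be the largest integer with $2e^j\le|z|$. We show that

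$$p(z)\le\frac CR\,e^{-j}\exp\big[-\tfrac12\min(j,L-j)^{1/4}\big].\tag{12}$$

The $j$ innermost layers around $z$ fill a disc of radius $e^j$. Among the layers around $0$, this disc can meet only two adjacent ones, of radius $\asymp e^j$. Let $Y_1,Y_2$ be the values of $I(f_k)$ for these two, and put $Y=|Y_1|+|Y_2|$. Condition on all donors outside the other $L-2$ layers around $0$. Skipping the two layers shifts each condition in (11) by at most $Y+4$. By (10), the conditional probability that $0$ is deep is therefore at most

$$\frac CR(1+Y)^2e^{Y}\le\frac CR\sum_{\pm,\pm}e^{\pm2Y_1\pm2Y_2}.$$

Each exponential has the form $e^{I(f)}$ with $f$ admissible around $z$. We may thus apply (10) again, now to the walk $Z'_k=Z_{L-j+k}(z)-Z_{L-j}(z)$, which depends only on the disc. Suppose that $z$ is deep.

- If $j<L/2$, then (11) implies $Z'_j\ge j^{1/4}-A_0$. The first bound in (10) gives (12).
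- If $j\ge L/2$, put $\xi=Z'_j+\eta+A_0$. Then (11) implies $\xi\ge(L-j)^{1/4}$, $Z'_k\le\xi$ for all $k$, and $Z'_{j-k}-Z'_j\le A_0$ for $k\le j/3$. By the second bound in (10), the range $l\le\xi<l+1$ contributes at most $CR^{-1}(2+l)j^{-3/2}e^{\eta-j-l}$. Summing over integers $l\ge(L-j)^{1/4}-1$ gives (12).

We now tie $L$ to the density. Choose it as large as possible such that our lower bound $ce^{-L}$ on $\nu$ is at least $10n_s$. Then $L=\mathcal L+O(1)$, and (11) and (12) give

$$\begin{gathered}R\asymp1/n_s,\qquad 10n_s\le\nu\le Cn_s,\qquad \int_{|z|\le4R}\frac{p(z)}{|z|}\,d^2z\le\frac CR,\\ \omega*\Phi^<(z)\ge-E_*-C\quad\text{at every deep }z.\end{gathered}\tag{13}$$

The bound on the integral also holds for the corresponding sum of $p(z)/(1+|z|)$ over the unit lattice. This choice of $L$ requires $n_s$ to lie below some constant. Between that constant and $1/10$, we take $L=L_0$ and declare all points deep. Then (13) still holds, because $\Phi^<\ge-N\int v_R$.

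Let $\gamma$ be the indicator function of the deep points. It has a finite range of dependence. Its spatial mean $\bar\gamma$ and its mean over the unit lattice therefore lie within 5% of $\nu$, except with a probability that decays faster than any power of $\Lambda$. The quantities estimated below are bounded by polynomials in $\Lambda$ and the number of donors, so we may disregard this exception. From here on, $\Xi$ denotes a nonnegative function of the donor positions with $\mathbb E\,\Xi\le C$. It may change from line to line.

Next we collect the electrostatic inequalities. For functions on the torus, define

$$D(f)=\iint f(x)G(x-x')f(x'),\qquad [f]^2=\Lambda^{-2}\sum_qq|\hat f(q)|^2 .$$

The Cauchy-Schwarz inequality gives

$$\Big|\int fg-\bar f\int g\Big|\le D(f)^{1/2}[g].\tag{14}$$

The form $[g]^2$ is a multiple of the integral of $|g(x)-g(x')|^2$ against the periodized kernel $|x-x'|^{-3}$. It therefore does not increase when a function with Lipschitz constant 1 is applied to the values of $g$.

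For $1\le\ell\le R$, write $G=Y_\ell-2\pi\ell/\Lambda^2+K_\ell$, where $Y_\ell\ge0$ is the periodized Yukawa potential $e^{-|x|/\ell}/|x|$. The remainder $K_\ell$ has Fourier coefficients $2\pi[q^{-1}-(q^2+\ell^{-2})^{-1/2}]\ge0$ for $q\ne0$, and $K_\ell(0)\le C$. Since $n_sR\le C$, there is a constant $C_0$ such that

$$V_+:=V+C_0M\ \ge\ M+\sum_{i<j}Y_\ell(x_i-x_j)+\tfrac12\sum_{i,j}K_\ell(x_i-x_j).$$

For each $k=1,\dots,L$, tile the torus by a family $\mathcal Q_k$ of squares with side between $r_k$ and $2r_k$. Let $M_Q$ be the number of electrons in the square $Q$. Taking $\ell=1$ and $\ell=R$ gives, respectively,

$$\frac1{\Lambda^2}\sum_{q\ne0}\frac{|\sum_ie^{iq\cdot x_i}|^2}{q(1+q^2)}\le V_+,\qquad \sum_{k=1}^L\sum_{Q\in\mathcal Q_k}\frac{M_Q^2}{r_k}\le CV_+ .\tag{15}$$

The second inequality holds because the sum of $1/r_k$ over all squares containing both $x_i$ and $x_j$ is at most $CY_R(x_i-x_j)$.

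The Fourier transform of $v-v_R$ is bounded by $Cq^{-1}(1+qR)^{-3}$. For $qR\le1$ this follows from $\int v_R\le CR$, and for $qR>1$ from four integrations by parts. Consequently,

$$J:=\Lambda^{-2}\sum_qq(1+q^2)|\hat\Phi^>(q)|^2\le M\Xi,\qquad D(\gamma)\le M\Xi .\tag{16}$$

For the second bound we used $\mathbb ED(\gamma)=\Lambda^2\int G\,(p-\nu^2)$, the estimate $|G(z)|\le C/|z|$, and (13). The spatial means of $\Phi^<$ and $\Phi^>$ have root mean square $O(R/\Lambda)$, and we absorb them into $\Xi$.

We can now bound the energy from below. Let $Z_k(x)$ be the walk of the *smooth* layers centered at $x$, so that $\Phi^<=\Delta(Z_L+2L)$. Introduce the barrier

$$b_k=-\tfrac32\ln(1+k)+2\ln\big(1+\min(k,L-k)\big),$$

which satisfies $b_0=0$ and $|b_k-b_j|\le C+|k-j|^{1/4}$. Put $m_t=\max_{0\le k\le t}(Z_k-b_k)$ and $w_t=m_t-m_{t-1}$. Since $Z_L\le b_L+\sum_tw_t$,

$$\Phi^<(x)\le-E_*+C+\Delta\sum_{t=1}^Lw_t(x).$$

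The quantity $w_t$ is the extra binding available at scale $r_t$. We claim that, for $Q\in\mathcal Q_t$,

$$\mathbb E\sup_Qw_t^2\le Ce^{-t}\epsilon_t,\qquad \epsilon_t=\big(1+\min(t,L-t)\big)^{-2}.\tag{17}$$

Let $\psi=(1+Z_t-b_t-m_{t-1})_+$. This is a Lipschitz function of $x$, and $w_t^2\le\psi^4$. If $\psi>0$, then $Z_t-b_t\in[l-1,l)$ for some integer $l\ge0$, and $Z_k-b_k<1+Z_t-b_t$ for all $k<t$. The path therefore lies in $\mathcal B_t(l+C,\,C,\,b_t+l-1)$. Summing (10) over $l$ gives, for admissible $f$,

$$\mathbb E[e^{I(f)};\psi>0]\le Ct^{-3/2}e^{-t-b_t}\le Ce^{-t}\epsilon_t .$$

From the definition of $\psi$ we have, almost everywhere,

$$\psi\le C+|I(f_t)|,\qquad r_t|\nabla\psi|\le\mathbf 1_{\psi>0}\sum_{k\le t}e^{k-t}\,|I(r_k\nabla f_k)| .$$

The function $f_t$ and the components of $r_k\nabla f_k$ are admissible. Jensen's inequality and $u^4\le C(e^u+e^{-u})$ then yield $\mathbb E(\psi^4+r_t^4|\nabla\psi|^4)\le Ce^{-t}\epsilon_t$. By Morrey's inequality, $\sup_Q\psi^4$ is at most a constant times the average of $\psi^4+r_t^4|\nabla\psi|^4$ over $Q$. This proves (17).

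The extra binding is outweighed by the repulsion. By (15) and Young's inequality,

$$\Delta\sum_{i,t}w_t(x_i)\le\Delta\sum_t\sum_{Q\in\mathcal Q_t}M_Q\sup_Qw_t\le\frac{V_+}4+C\sum_t\sum_{Q\in\mathcal Q_t}r_t\sup_Qw_t^2 .$$

Since $r_te^t=R$, the last term has mean at most $C\Lambda^2R^{-1}\sum_t\epsilon_t\le CM$. Similarly, (15) and (16) give $\sum_i\Phi^>(x_i)\le V_+/4+M\Xi$. Dropping the kinetic energy, we obtain

$$H_M\ge M(E_*-\Xi)+\tfrac12V_+ .\tag{18}$$

For the upper bound, choose $M$ of the deep lattice sites uniformly at random. Form the Slater determinant of the packets $\varphi$ centered on them. The packets do not overlap, so there is no exchange term, and the kinetic energy is $CM$.

Let $\rho_*$ be the sum of $\omega(\,\cdot-z)$ over *all* deep lattice sites, and let $\tilde G=\omega*G*\omega$. Every pair of sites is chosen with the same probability, and both $\tilde G(0)$ and $D(\rho_*)$ are nonnegative. The mean interaction energy is therefore at most $\frac12D(\rho_*)$. By (13),

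$$\mathbb ED(\rho_*)=\Lambda^2\sum_z\tilde G(z)\big(p(z)-\nu^2\big)+\Lambda^2\nu^2\sum_z\tilde G(z)\le CM.$$

Here we used $|\tilde G(z)|\le C/(1+|z|)$ and $\sum_z\tilde G(z)=\sum_{0\ne q\in2\pi\mathbb Z^2}2\pi\hat\omega(q)^2/q\le C$.

The mean energy in the donor field is at most $M(E_*+C)+|\int\rho_*\Phi^>|$, and the last term is at most $M\Xi$ by (14) and (16). Hence $E_M\le M(E_*+\Xi)$. Comparison with (18) gives

$$|E_M/M-E_*|\le\Xi,\qquad \langle V_+\rangle\le M\Xi .\tag{19}$$

This proves the first part of (4). The same bounds hold for $M+1$ electrons.

To reach the Fermi energy, we first remove an electron. Trace one particle out of a ground state of $H_{M+1}$, and use the result as a mixed trial state for $H_M$. The one-body energy is multiplied by $M/(M+1)$ and the interaction energy by $(M-1)/(M+1)$. Therefore

$$E_F\ge\frac{E_{M+1}+\langle V\rangle_{M+1}}{M+1}\ge E_*-\Xi .\tag{20}$$

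Next we add an electron at $z$ to the ground state $\Psi$ of $H_M$. Let $W(x_1,\dots,x_M)$ be real, symmetric and Lipschitz, and let it vanish whenever an electron is within distance $\frac12$ of $z$. When $\varphi(x_0-z)W\Psi$ is antisymmetrized, its $M+1$ terms have disjoint supports, so the energy is that of a single term. The variational principle and the identity $(W\Psi,(H_M-E_M)W\Psi)=\alpha\langle|\nabla W|^2\rangle$ give

$$\big\langle W^2\,(E_F-t_0-U(z))\big\rangle\le\alpha\langle|\nabla W|^2\rangle,\qquad t_0=\alpha\int|\nabla\varphi|^2 .\tag{21}$$

In this and the following estimates, the gradient of a many-electron function acts on all electron coordinates.

Consider the field

$$\Theta=U+\omega*\Phi^<=\sum_i(\omega*G)(\,\cdot-x_i)-\omega*\Phi^> .$$

By (15), (16) and (19), $\langle[\Theta]^2\rangle\le M\Xi$. By (13), $U\le\Theta+E_*+C$ at deep points. We now show that

$$\Lambda^{-2}\Big\langle\int|\Theta|\Big\rangle\le\Xi .\tag{22}$$

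By (20), there is a nonnegative $s\le\Xi$, depending only on the donors, such that $E_F-t_0-U(z)\ge8\alpha$ whenever $z$ is deep and $\Theta(z)<-s$. Define

$$F(z)=\sqrt{1+(-\Theta(z)-s)_+}-1,\qquad \chi(z)=\min\Big\{1,\ \min_i\,(2|x_i-z|-1)_+\Big\}.$$

Both $F$ and $F^2$ are functions of $\Theta$ with Lipschitz constant at most 1. Let $\omega_1\ge0$ be smooth and compactly supported, at least 1 on the unit disc, and of integral 4. Put $\rho_1(z)=\sum_i\omega_1(z-x_i)$. Then

$$1-\chi^2\le\rho_1,\qquad|\nabla\chi|^2\le4\rho_1,\qquad D(\rho_1)\le CV_+ .$$

Inserting $W=\chi F$ in (21) gives, at deep $z$,

$$\langle\chi^2F^2\rangle\le\langle\rho_1F^2\rangle+\tfrac14\langle|\nabla F|^2\rangle .$$

Moreover, $\int|\nabla F|^2d^2z\le M\int|\nabla(\omega*G)|^2\le CM$. Using $F^2\le\chi^2F^2+\rho_1F^2$ and integrating over $z$, we find

$$\Big\langle\int(\gamma-2\rho_1)F^2\Big\rangle\le CM .$$

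The spatial mean of $\gamma-2\rho_1$ is $\bar\gamma-8M/\Lambda^2\ge n_s$. By (14),

$$n_s\Big\langle\int F^2\Big\rangle\le CM+\big\langle D(\gamma-2\rho_1)^{1/2}[\Theta]\big\rangle\le M\Xi .$$

The negative part of $\Theta$ is at most $s+1+2F^2$, so its average is at most $\Xi$. Since $U$ has zero spatial mean, $\Theta$ has the same negligible mean as $\Phi^<$. Its positive part therefore obeys the same bound, and (22) follows.

Finally, insert $W=\chi$ in (21) and integrate over the deep points. We have $\int\gamma\chi^2\ge\bar\gamma\Lambda^2-4M\ge M$, so (14) and (22) give

$$M(E_F-E_*-C)_+\le\Big\langle\int\gamma|\Theta|\Big\rangle+CM\le\bar\gamma\Big\langle\int|\Theta|\Big\rangle+D(\gamma)^{1/2}\langle[\Theta]\rangle+CM\le M\Xi .$$

With (20), this completes (4).

By (22), $U$ differs from $-\omega*\Phi^<$ by a term of bounded mean absolute value. The variable $\omega*\Phi^<$ has variance $2\Delta^2\mathcal L+O(1)$, and the cube of its kernel has a bounded integral. Fact (P3) then supplies the Gaussian coupling and Eq. (5). This proves the theorem. ∎

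The proof also locates the screening length at the scale $R\asymp1/n_s$. The bound on $[\Theta]$ implies that $\Theta(z+x)-\Theta(z)$ has mean square at most $C|x|/R$, and (16) gives the same bound for $\Phi^>$. Potential differences over distances much smaller than $R$ are thus essentially unscreened. By (22), however, the average of $U$ over a disc of radius $R$ has bounded mean absolute value, whereas the same average of the bare potential diverges with the sample size.

The result for $E_F$ fixes the strength of the screening. For two densities $n_s'<n_s$, Eq. (4) gives

$$\mathbb E\big[E_F(n_s)-E_F(n_s')\big]=2\Delta\ln\frac{n_s}{n_s'}-\frac32\Delta\ln\frac{\mathcal L'}{\mathcal L}+O(1).\tag{23}$$

The mean slope of $E_F$ against $\ln n_s$ therefore tends to $2\Delta$ as $n_s/n_s'\to\infty$. In this averaged sense, and in ordinary units, the thermodynamic density of states and the screening wave vector are

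$$\frac{dn_s}{dE_F}=\frac{n_s}{2\Delta},\qquad q_s=\frac{2\pi e_0^2}{\kappa}\frac{dn_s}{dE_F}=n_s\sqrt{\frac\pi N}.\tag{24}$$

We have not proved (24) for the derivative at a single density. The effective mass, the spacer thickness and the valley degeneracy enter Eqs. (4) and (5) only through the bounded remainders.

The Gaussian distribution of band edges assumed in Ref. [1] is thus asymptotically correct for typical points. The electrons, however, sit about $\sqrt{2\mathcal L}$ standard deviations out in its tail. Filling a Gaussian-broadened 2D density of states up to $E_F$ would give

$$n_s\propto\delta V^3E_F^{-2}\exp(-E_F^2/2\delta V^2).$$

With $\delta V^2=2\Delta^2\mathcal L$, this yields $E_F=-\Delta(2\mathcal L-\frac12\ln\mathcal L)+O(1)$. At the true Fermi energy, the Gaussian model therefore overcounts the carriers by a factor of order $\mathcal L$. The reason is visible in (11): most minima of the required depth belong to clusters that the repulsion prevents from being filled. Inverting (4) gives the correct tail law,

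$$n_sa^2\asymp\Big(\frac{|\mathbb EE_F|}{2\Delta}\Big)^{-3/4}\exp\Big(-\frac{|\mathbb EE_F|}{2\Delta}\Big)\qquad(n_s\to0).\tag{25}$$

These statements concern zero temperature, uncorrelated donors, and a layer without a nearby gate. We have not evaluated the remainders, which may be important at the densities of Ref. [1]. Nor do we compute the spin susceptibility or the conductivity. A percolation or localization transition at finite $n_s$ is fully compatible with our result, but within this model it cannot be accompanied by a divergence of $\delta V$ or $E_F$.

In summary, we have determined the Fermi energy and the potential fluctuations of a remotely doped, fully interacting 2D electron gas up to bounded terms. The fluctuations are finite at every positive density and grow only as $\Delta\sqrt{2\ln(1/n_sa^2)}$. The Fermi energy follows the logarithmic law anticipated by nonlinear screening theory, with a universal correction $\frac32\Delta\ln\ln(1/n_sa^2)$. This correction arises because the Coulomb repulsion limits the clustering of electrons on every scale up to the screening length.
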